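\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[The sign of $\gamma_k$]{The sign of the $\gamma_k$ function and the existence of generalized Gauduchon metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on every compact complex manifold of dimension $n\ge4$ the function $\gamma_k$ of Fu, Wang and Wu takes all three signs for $1\le k\le n-2$, so that $k$-th Gauduchon metrics always exist. In dimension three both statements fail, and we find a cohomological obstruction. We also solve their semilinear equation with no growth condition.
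\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a compact connected complex manifold of dimension $n$. We identify a hermitian metric on $X$ with its positive $(1,1)$-form $\omega$. By a theorem of Gauduchon \cite{Gau}, the equation $\p\bp\omega^{n-1}=0$ can be solved in every conformal class. Lower powers of $\omega$ behave differently. Many manifolds have no \emph{pluriclosed} metric ($\p\bp\omega=0$), and many have no \emph{astheno-K\"ahler} metric ($\p\bp\omega^{n-2}=0$, see \cite{JY}). Fu, Wang and Wu \cite{FWW} replaced these systems by scalar equations.

\begin{defi}[\cite{FWW}]
For $1\le k\le n-1$, a hermitian metric $\omega$ is a $k$-th Gauduchon metric if $\p\bp\omega^k\wedge\omega^{n-k-1}=0$.
\end{defi}

Their study of these metrics rests on the semilinear equation
\begin{equation}\label{eq:sl}
\Delta v+\psi(|\nabla v|^2)+\langle B,dv\rangle=f+c,
\end{equation}
where $\Delta v=g^{i\bar j}v_{i\bar j}$ and $|\nabla v|^2=g^{i\bar j}v_iv_{\bar j}$. They solved it under the assumption that $\liminf_{t\to+\infty}t^{-\mu}\psi(t)>0$ for some $\mu>1/2$ \cite[Theorem 2]{FWW}. We first show that this assumption can be dropped.

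\begin{theo}\label{th:sl}
Let $\omega$ be a hermitian metric and $B$ a smooth real $1$-form on $X$. For any $\psi\in C^\infty(\mathbb R)$ and any $f\in C^\infty(X)$, equation \eqref{eq:sl} has a solution $(v,c)\in C^\infty(X)\times\mathbb R$. The number $c$ is unique, and $v$ is unique up to an additive constant.
\end{theo}

The case $\psi(t)=t$ attaches to each metric $\omega$ the unique number $\gamma_k(\omega)$ for which
\[
(\sqrt{-1}/2)\,\p\bp(e^v\omega^k)\wedge\omega^{n-k-1}=\gamma_k(\omega)\,e^v\omega^n
\]
is solvable. This number vanishes exactly when $\omega$ is conformal to a $k$-th Gauduchon metric. Let $\Xi_k(X)\subset\{-1,0,1\}$ be the set of signs taken by $\gamma_k$. For $1\le k\le n-2$, three questions were raised in \cite{FWW}:
\begin{enumerate}
\item[(a)] Does $X$ always admit a $k$-th Gauduchon metric?
\item[(b)] Is $\Xi_k(X)$ always equal to $\{-1,0,1\}$?
\item[(c)] Is $\Xi_k(X)$ invariant under modifications?
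\end{enumerate}

It was shown in \cite{FWW} that $1\in\Xi_1(X)$ when $n=3$, and that all signs occur on $S^5\times S^1$. Fino and Ugarte \cite{FU} and Latorre, Ugarte and Villacampa \cite{LUV} found generalized Gauduchon metrics on certain nilmanifolds, Sasakian products and circle bundles. Ivanov and Papadopoulos \cite{IP} determined the sign of $\gamma_k$ for balanced and for locally conformally K\"ahler metrics. Recently, Chen and Zhang \cite{CZ} proved that each of the signs $\pm1$ passes from a manifold to its blow-ups along smooth centers. As far as we know, the three questions have remained open.

We show that each of them has a positive answer for $n\ge4$ and a negative answer for $n=3$. Our main result is the following.

\begin{theo}\label{th:main}
Let $n\ge4$. Then $X$ carries a hermitian metric $\omega$ such that
\begin{equation}\label{eq:neg}
\ii\p\bp\omega^k\wedge\omega^{n-k-1}<0\quad\text{on $X$, for all $1\le k\le n-2$}.
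\end{equation}
Moreover, for each such $k$ we have $\Xi_k(X)=\{-1,0,1\}$, and $X$ admits a $k$-th Gauduchon metric.
\end{theo}

Now let $n=3$, and let $A^{p,q}$ be the space of smooth $(p,q)$-forms. We use the Aeppli and Bott--Chern groups
\[
H^{1,0}_A=\frac{\{a\in A^{1,0}:\p\bp a=0\}}{\p A^{0,0}},\qquad
H^{2,1}_{BC}=\frac{\{\beta\in A^{2,1}:d\beta=0\}}{\p\bp A^{1,0}},
\]
and we put $h_A^{1,0}=\dim H_A^{1,0}$. The hermitian form
\[
I(\beta)=\ii\int_X\beta\wedge\bar\beta,\qquad \beta\in A^{2,1},
\]
induces one on $H^{2,1}_{BC}$. Let $\nu(X)$ be the largest dimension of a subspace of $H^{2,1}_{BC}$ on which $I\ge0$.

\begin{theo}\label{th:three}
Let $n=3$.
\begin{enumerate}
\item[(i)] The set $\Xi_1(X)$ is $\{1\}$, $\{0,1\}$ or $\{-1,0,1\}$. If $-1\notin\Xi_1(X)$, then every first Gauduchon metric on $X$ is pluriclosed.
\item[(ii)] If $-1\in\Xi_1(X)$, then $h^{1,0}_A(X)\ge\nu(X)+1$.
\end{enumerate}
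\end{theo}

\begin{coro}\label{co:fujiki}
Let $X$ be a threefold bimeromorphic to a compact K\"ahler manifold. Then $\Xi_1(X)=\{0,1\}$ if $X$ is K\"ahler, and $\Xi_1(X)=\{1\}$ otherwise.
\end{coro}

Thus Hironaka's non-K\"ahler Moishezon threefolds \cite{Hi} have no first Gauduchon metric, while their projective modifications do. This answers (a), (b) and (c) for $n=3$. A second obstruction applies to fibrations.

\begin{theo}\label{th:fib}
Let $n=3$, and let $X\to\Sigma$ be a holomorphic submersion onto a compact Riemann surface, with connected K\"ahler fibers $X_t$. Then $-1\notin\Xi_1(X)$. If $0\in\Xi_1(X)$, there is a locally constant family of classes in $H^2(X_t,\mathbb R)$, $t\in\Sigma$, each of type $(1,1)$ and of positive square.
\end{theo}

As examples, we find that $\Xi_1=\{1\}$ for the Iwasawa manifold, Calabi's threefolds, the quotients of $SL_2(\mathbb C)$ by closed hyperbolic $3$-manifold groups, and the small conifold smoothings diffeomorphic to $\#_m(S^3\times S^3)$. For Calabi's threefolds this corrects a statement of \cite{FWW}. We do not characterize the threefolds with $-1\in\Xi_1$; the last section shows that the inequality of Theorem~\ref{th:three} is not sufficient.

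Section~\ref{se:np} fixes the notation, and Section~\ref{se:sl} proves Theorem~\ref{th:sl}. In Section~\ref{se:pos} we produce the positive sign in all dimensions $n\ge3$. In Section~\ref{se:neg} we produce the negative sign for $n\ge4$, by stretching a metric along a $(1,0)$-form built by convex integration. Section~\ref{se:three} contains the proofs of Theorem~\ref{th:three} and Corollary~\ref{co:fujiki}. Theorem~\ref{th:fib} and the remaining examples occupy the last two sections.

\section{Notation and preliminaries}\label{se:np}

We write
\[
D=\ii\p\bp,\qquad P_k(\omega)=D\omega^k\wedge\omega^{n-k-1}.
\]
In a unitary coframe, $\omega=\ii\sum e^j\wedge\bar e^j$. Outside Section~\ref{se:sl} we assume $n\ge3$ and $1\le k\le n-2$. We need three facts from \cite[Propositions 9, 11, 12 and Lemma 14]{FWW}.
\begin{enumerate}
\item[(F1)] The number $\gamma_k(\omega)$ is positive, zero or negative if and only if $P_k(\tilde\omega)$ is everywhere positive, zero or negative, respectively, for some $\tilde\omega$ conformal to $\omega$.
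\item[(F2)] The function $\gamma_k$ is continuous along segments of metrics. Hence $\{-1,1\}\subset\Xi_k(X)$ implies $0\in\Xi_k(X)$.
\item[(F3)] If $D\omega^{n-1}=0$ and $\int_XP_k(\omega)>0$, then $\gamma_k(\omega)>0$.
\end{enumerate}
The Leibniz rule gives
\begin{equation}\label{eq:Pk}
P_k(\omega)=\frac k{n-1}D\omega^{n-1}-k(n-k-1)\ii\p\omega\wedge\bp\omega\wedge\omega^{n-3}.
\end{equation}
A $(2,1)$-form splits as $\beta=\beta_0+b\wedge\omega$ with $\beta_0\wedge\omega^{n-2}=0$. By the pointwise Hodge--Riemann relations,
\begin{equation}\label{eq:HR}
\ii\beta\wedge\bar\beta\wedge\omega^{n-3}=\bigl(c_1|b|^2-c_2|\beta_0|^2\bigr)\omega^n,
\end{equation}
where $c_1,c_2>0$ depend only on $n$.

\section{Gradient estimates and the semilinear equation}\label{se:sl}

Equip $X$ with the Riemannian metric for which $|\nabla v|$ is the length of the gradient. Its Laplace--Beltrami operator differs from $\Delta$ by a vector field. After changing $B$, we may assume that the two operators agree. For $0\le t\le1$, consider smooth solutions of
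\begin{equation}\label{eq:slt}
\Delta v+\psi(|\nabla v|^2)+\langle B,dv\rangle=tf+c,\qquad\int_Xv\,\omega^n=0,
\end{equation}
and put $M(v)=\max_X|\nabla v|^2$. For the continuity method it is enough to find one value that $M(v)$ never takes.

\begin{lemm}\label{le:gap}
There is $R>0$ such that $M(v)\ne R$ for every $t\in[0,1]$ and every solution $(v,c)$ of \eqref{eq:slt}.
\end{lemm}

\begin{proof}
The constants below do not depend on $t,v,c$. Evaluating \eqref{eq:slt} at the extrema of $v$ gives $|c-\psi(0)|\le\max|f|$. At a maximum point of $|\nabla v|^2$ we have $\nabla^2v(\nabla v,\cdot)=0$, and Bochner's formula reads
\[
0\ge|\nabla^2v|^2+\operatorname{Ric}(\nabla v,\nabla v)+t\langle df,dv\rangle-(\nabla B)(\nabla v,\nabla v).
\]
So $(\Delta v)^2\le C(1+M(v))$ at that point, and \eqref{eq:slt} yields
\[
\psi(M(v))^2\le C_0(1+M(v)).
\]
If $\psi(R)^2>C_0(1+R)$ for some $R>0$, we are done.

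Otherwise $|\psi(s)-\psi(0)|\le C\sqrt s$ for all $s\ge0$. Every solution then satisfies $\Delta v+\langle b,dv\rangle=g$, where
\[
b=B+\frac{\psi(|\nabla v|^2)-\psi(0)}{|\nabla v|^2}\,dv,\qquad g=tf+c-\psi(0)
\]
are uniformly bounded. We claim that $M(v)$ is bounded. Suppose that $M(v_j)\to\infty$. The functions $u_j=M(v_j)^{-1/2}v_j$ are bounded in $C^1$, hence in $W^{2,p}$ for a fixed $p>2n$. Along a subsequence, $u_j\to u$ in $C^1$ and weakly in $W^{2,p}$, and $b_j\to b_\infty$ weakly-$*$ in $L^\infty$. Then $\Delta u+\langle b_\infty,du\rangle=0$ and $\max|\nabla u|=1$. This contradicts the strong maximum principle \cite[Theorem 9.6]{GT}. So any large $R$ will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sl}]
For a smooth real $1$-form $\tilde B$, consider the map
\begin{equation}\label{eq:lin}
(w,c')\longmapsto\Delta w+\langle\tilde B,dw\rangle-c'
\end{equation}
from $\{w\in C^{2,\alpha}:\int_Xw\,\omega^n=0\}\times\mathbb R$ to $C^{0,\alpha}$. It is injective by the maximum principle and has index zero, so it is an isomorphism.

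Let $T$ be the set of $t\in[0,1]$ for which \eqref{eq:slt} has a solution with $M(v)<R$. It contains $0$, with $(v,c)=(0,\psi(0))$. It is open, since the linearized equation has the form \eqref{eq:lin} and $C^{2,\alpha}$ solutions are smooth. By the $W^{2,p}$ and Schauder estimates, the solutions with $M(v)<R$ are bounded in every $C^l$. A limit of such solutions has $M(v)\le R$, hence $M(v)<R$ by Lemma~\ref{le:gap}. Thus $T$ is closed, and $1\in T$. The difference of two normalized solutions lies in the kernel of a map \eqref{eq:lin}, which gives uniqueness.
\end{proof}

\section{Metrics with positive $\gamma_k$}\label{se:pos}

The next result extends \cite[Theorem 6]{FWW} to all $n$ and $k$.

\begin{prop}\label{pr:pos}
If $n\ge3$, there is a metric $\omega$ on $X$ with $\gamma_k(\omega)>0$ for all $1\le k\le n-2$.
\end{prop}

\begin{proof}
Fix a metric $\omega_0$ with $D\omega_0^{n-1}=0$. In a coordinate chart, let $x_1=\operatorname{Re}z_1$, let $\chi\not\equiv0$ be a real cut-off function, and put $\Psi=\chi\bigwedge_{j=3}^n(\ii dz_j\wedge d\bar z_j)$. The map $\omega\mapsto\omega^{n-1}$ is a pointwise diffeomorphism between the cones of positive forms \cite{Mic}. So for small $\ep>0$ the formula
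\[
\omega_\ep^{n-1}=\omega_0^{n-1}+\ep^{5/2}D\bigl(\cos(x_1/\ep)\Psi\bigr)
\]
defines a metric $\omega_\ep$ with $D\omega_\ep^{n-1}=0$. Define a real $(1,1)$-form $h$ by
\begin{equation}\label{eq:h}
(n-1)h\wedge\omega_0^{n-2}=-\tfrac14\ii dz_1\wedge d\bar z_1\wedge\Psi.
\end{equation}
By Taylor's formula, $\omega_\ep-\omega_0-\ep^{1/2}\cos(x_1/\ep)h$ is $O(\ep)$ in $C^0$ and $O(1)$ in $C^1$. Therefore
\[
\p\omega_\ep=-\tfrac12\ep^{-1/2}\sin(x_1/\ep)\,dz_1\wedge h+O(1).
\]
We have $dz_1\wedge h\ne0$ wherever $\chi\ne0$. Otherwise $h$ would be a nonzero multiple of $dz_1\wedge d\bar z_1$ at such a point, and wedging \eqref{eq:h} with $dz_3\wedge d\bar z_3$ would give a contradiction. Hence $\|\p\omega_\ep\|_{L^2}\to\infty$ as $\ep\to0$.

Split $\p\omega_\ep=\beta_0+b\wedge\omega_\ep$ as in \eqref{eq:HR}. The form $b$ stays bounded, because $(n-1)b\wedge\omega_\ep^{n-1}=\p\omega_\ep^{n-1}=\p\omega_0^{n-1}$. So $\int_XP_k(\omega_\ep)\to+\infty$ by \eqref{eq:Pk} and \eqref{eq:HR}, and (F3) applies.
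\end{proof}

\section{Constructions in dimension at least four}\label{se:neg}

We look for a solution of \eqref{eq:neg} of the form $\omega+\lambda\ii\theta\wedge\bar\theta$, where $\theta$ is a $(1,0)$-form and $\lambda$ is large. For $F\in\Lambda^{2,0}\oplus\Lambda^{1,1}$, define the real $(2,2)$-form
\[
\Phi(F)=F^{1,1}\wedge\overline{F^{1,1}}-F^{2,0}\wedge\overline{F^{2,0}}.
\]
It arises from the identity
\begin{equation}\label{eq:Deta}
D(\ii\theta\wedge\bar\theta)=-\Phi(d\theta)-\p\bp\theta\wedge\bar\theta-\theta\wedge\p\bp\bar\theta.
\end{equation}

\begin{defi}
Let $\theta\in\Lambda^{1,0}_x$, $F\in\Lambda_x^{2,0}\oplus\Lambda_x^{1,1}$, and let $\omega$ be a real $(1,1)$-form at $x$. The triple $(\theta,F,\omega)$ is admissible if $\omega>0$ and
\[
\Phi(F)\wedge\ii\theta\wedge\bar\theta\wedge\omega^{n-3}>0.
\]
\end{defi}

This is an open condition, and it forces $\theta\ne0$. For $(1,0)$-vectors $v,w$, put $\phi_F(v,w)=\Phi(F)(v,w,\bar v,\bar w)$. Explicitly,
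\[
\phi_F(v,w)=2\operatorname{Re}\bigl(F(\bar v,v)\overline{F(\bar w,w)}\bigr)-|F(\bar v,w)|^2-|F(\bar w,v)|^2-|F(v,w)|^2.
\]
Suppose that $\theta\ne0$ and $\omega>0$, and let $e_1,\dots,e_{n-1}$ be an $\omega$-unitary basis of $H=\ker\theta\subset T_x^{1,0}X$. Then the triple is admissible if and only if the number
\begin{equation}\label{eq:S}
\begin{split}
S(F,\omega)&=\sum_{i<j}\phi_F(e_i,e_j)\\
&=\Bigl|\sum_iF(\bar e_i,e_i)\Bigr|^2-\sum_{i,j}|F(\bar e_i,e_j)|^2-\sum_{i<j}|F(e_i,e_j)|^2
\end{split}
\end{equation}
is positive.

Admissible triples are easy to write down, and the difficulty is to arrange $F=d\theta$. For this we use Gromov's method of convex integration \cite[Section 2.4]{Gr}. It is essential that admissibility involves no derivative of $\omega$, so that $\omega$ may oscillate together with $\theta$. The next lemma supplies the required convexity. It is the only place where $n\ge4$ is used.

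\begin{lemm}\label{le:ample}
Let $n\ge4$, let $(\theta,F,\omega)$ be admissible at $x$, and let $\xi$ be a real covector at $x$. Put
\[
\mathcal R_x=\{(a,\omega'):a\in\Lambda_x^{1,0},\ (\theta,F+\xi\wedge a,\omega')\text{ is admissible}\}.
\]
For each $a_0\in\Lambda^{1,0}_x$, the path component of $(0,\omega)$ in $\mathcal R_x$ contains two points $(a_\pm,\omega_\pm)$ with $a_0=(a_++a_-)/2$.
\end{lemm}

\begin{proof}
Write $F_a=F+\xi\wedge a$ and $\zeta=\xi^{1,0}$. If $\zeta|_H=0$, then $S(F_a,\omega)$ does not depend on $a$, and we take $(a_\pm,\omega_\pm)=(a_0,\omega)$.

Assume now that $K=H\cap\ker\zeta$ has dimension $n-2$. For a metric $\omega'$ at $x$, take an $\omega'$-unitary basis of $H$ with $e_2,\dots,e_{n-1}\in K$, and set
\[
\tau(\omega')=\sum_{j\ge2}F(\bar e_j,e_j).
\]
This trace is unchanged if $F$ is replaced by $F_a$. We have $\tau(\omega)\ne0$, since otherwise \eqref{eq:S} would give $S(F,\omega)\le0$. For $z\in\mathbb C$, adding $z\zeta$ to $a$ adds $z\bar\zeta\wedge\zeta$ to $F_a$, which changes only the entry $F_a(\bar e_1,e_1)$. Hence
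\begin{equation}\label{eq:affine}
S(F_{a+z\zeta},\omega')=S(F_a,\omega')+2|\zeta(e_1)|^2\operatorname{Re}\bigl(z\overline{\tau(\omega')}\bigr).
\end{equation}

Let $\mathcal G$ be the set of metrics $\omega'$ with $\operatorname{Re}\bigl(\tau(\omega')\overline{\tau(\omega)}\bigr)>0$. It is path connected, because $\tau(\omega')$ is linear in the inverse matrix of $\omega'|_K$, and the metrics with a given restriction to $K$ form a convex set.

We claim that every $(a,\omega')\in\mathcal R_x$ with $\omega'\in\mathcal G$ can be joined to $(0,\omega)$ in $\mathcal R_x$. Take a path $\omega_t$, $0\le t\le1$, from $\omega$ to $\omega'$ in $\mathcal G$. By \eqref{eq:affine}, the path
\[
t\longmapsto\bigl(ta+s\,\tau(\omega_t)\zeta,\ \omega_t\bigr)
\]
lies in $\mathcal R_x$ when $s$ is large. By \eqref{eq:affine} again, its two ends stay in $\mathcal R_x$ as $s$ decreases to $0$. This proves the claim.

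By the definition of $\tau(\omega)$, there is $v\in K$ such that $\mu=F(\bar v,v)$ satisfies $\operatorname{Re}\bigl(\mu\overline{\tau(\omega)}\bigr)>0$. Complete $v$ to a basis $v,u_3,\dots,u_{n-1}$ of $K$. The vector $u_3$ exists because $n\ge4$. Choose $w\in H$ with $\zeta(w)=1$, and a $(1,0)$-covector $b$ with $b(v)=b(w)=0$ and $b(u_3)=\mu$. Put
\[
a_\pm=a_0\pm Rb,\qquad w_\pm=w\pm u_3.
\]
On the plane spanned by $v$ and $w_\pm$ we have $\pm b=\mu\zeta$. Therefore
\[
\phi_{F_{a_\pm}}(w_\pm,v)=\phi_{F_{a_0}}(w_\pm,v)+2R|\mu|^2.
\]
Fix $R$ so large that both numbers are positive. Let $\omega_\pm$ be a metric for which $w_\pm,v,\ep u_3,\dots,\ep u_{n-1}$ is a unitary basis of $H$. As $\ep\to0$,
\[
S(F_{a_\pm},\omega_\pm)\to\phi_{F_{a_\pm}}(w_\pm,v),\qquad\tau(\omega_\pm)\to\mu.
\]
So $(a_\pm,\omega_\pm)\in\mathcal R_x$ and $\omega_\pm\in\mathcal G$ for small $\ep$, and the claim finishes the proof.
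\end{proof}

The following step is the usual one of convex integration, with the corrugation written as in Theilli\`ere \cite{Th}. We give the proof because of the extra unknown $\omega$.

\begin{lemm}\label{le:step}
Let $n\ge4$, and let $(\theta,F,\omega)$ be a smooth admissible triple on an open set $U\subset X$. Let $f$ be a smooth real function on $U$, and $a_0$ a smooth $(1,0)$-form with compact support in $U$. Then there is a smooth admissible triple $(\theta',F',\omega')$ on $U$, equal to $(\theta,F,\omega)$ outside a compact subset of $U$, such that
\[
d\theta'-F'=d\theta-F-df\wedge a_0.
\]
\end{lemm}

\begin{proof}
Define $\mathcal R_x$ with $\xi=df(x)$. The union $\mathcal R$ of these sets is open in the bundle $\Lambda^{1,0}\oplus\Lambda^{1,1}_{\mathbb R}$ over $U$, and it contains the section $o=(0,\omega)$. Let $\operatorname{pr}$ be the projection to $\Lambda^{1,0}$.

For $y\in\operatorname{supp}a_0$, Lemma~\ref{le:ample} gives two smooth paths $c^\pm(y,s)$, $0\le s\le1$, in $\mathcal R_y$. They start at $o(y)$, and the projections of their ends have midpoint $a_0(y)$. In a local trivialization, put
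\[
c^\pm(x,s)=c^\pm(y,s)+\bigl(s(a_0(x)-a_0(y)),\ \omega(x)-\omega(y)\bigr).
\]
These paths have the same properties at every $x$ near $y$. Cover $\operatorname{supp}a_0$ by finitely many such neighborhoods, take a partition of unity on $\operatorname{supp}a_0$, and give half of each weight to each of the two paths. We obtain open sets $U_j\subset U$, smooth families of paths $c_j(x,\cdot)$ in $\mathcal R_x$ starting at $o(x)$ for $x\in U_j$, and functions $0\le\rho_j\in C_0^\infty(U_j)$, $1\le j\le N$, with
\[
\sum_j\rho_j\le1,\qquad\sum_j\rho_j(x)\operatorname{pr}c_j(x,1)=a_0(x)\quad\text{on $U$}.
\]

Next we assemble the paths into loops. Choose $\chi_j\in C_0^\infty(U_j,[0,1])$ equal to $1$ on $\operatorname{supp}\rho_j$, and let $L=\bigcup_j\operatorname{supp}\chi_j$. Choose smooth functions $\beta_j:\mathbb R/\mathbb Z\to[0,1]$ with disjoint supports, such that $\beta_j=1$ on an arc $J_j$ and all $\beta_j$ vanish on an arc $J_0$. Define
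\[
\ell(x,t)=
\begin{cases}
c_j\bigl(x,\chi_j(x)\beta_j(t)\bigr),&\text{if $x\in U_j$ and $t\in\operatorname{supp}\beta_j$},\\
o(x),&\text{otherwise}.
\end{cases}
\]
This is a smooth family of loops, equal to $o(x)$ for $x\notin L$. The set $\mathcal K=\ell(L\times\mathbb R/\mathbb Z)$ is a compact subset of $\mathcal R$.

Let $\kappa_j$ be a smooth probability density supported in $J_j$, and let $\rho_0=1-\sum_{j\ge1}\rho_j$. For $0<\delta<1$, put
\[
p(x,t)=\delta+(1-\delta)\sum_{j=0}^N\rho_j(x)\kappa_j(t).
\]
This is a positive probability density in $t$. Take $\int_0^tp(x,s)\,ds$ as the new parameter on the loop at $x$, and denote the reparametrized family by $(a(x,t),\hat\omega(x,t))$. It is smooth, and its image over $L$ is still $\mathcal K$. Its mean
\[
m(x)=\int_0^1a(x,t)\,dt=\int_0^1\operatorname{pr}\ell(x,t)\,p(x,t)\,dt
\]
equals $a_0(x)+O(\delta)$, uniformly in $x$.

The form $A(x,t)=\int_0^t(a(x,s)-m(x))\,ds$ is periodic in $t$ and vanishes for $x\notin L$. Evaluating at $t=f(x)/\ep$, define
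\[
\theta'=\theta+\ep A,\qquad F'=F+df\wedge(a+a_0-m)+\ep\,d_xA,\qquad\omega'=\hat\omega.
\]
The form $F'$ has no $(0,2)$-part, since $A(\cdot,t)$ has type $(1,0)$. The required identity follows from $d\theta'=d\theta+df\wedge(a-m)+\ep\,d_xA$. Nothing has changed outside $L$. Over $L$, the triples $(\theta,F+df\wedge a,\hat\omega)$ range in a compact set of admissible triples which is independent of $\delta$ and $\ep$. Choosing first $\delta$ and then $\ep$ small, we conclude that $(\theta',F',\omega')$ is admissible.
\end{proof}

\begin{prop}\label{pr:theta}
If $n\ge4$, there are a smooth $(1,0)$-form $\theta$ with finite zero set $Z$ and a hermitian metric $\omega$ on $X$, such that $(\theta,d\theta,\omega)$ is admissible on $X\setminus Z$ and $d\theta=\ii\omega$ near $Z$.
\end{prop}

\begin{proof}
Take a real $1$-form with nondegenerate zeros, and let $Z$ be its zero set. Choose holomorphic coordinates centered at each zero. The differentials of
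\[
|z|^2\qquad\text{and}\qquad|z|^2+z_1^2+\bar z_1^2
\]
have nondegenerate zeros of index $1$ and $-1$. Since $GL_{2n}(\mathbb R)$ has exactly two components, we can modify the $1$-form, without creating zeros, so that it equals one of these differentials near each point of $Z$. Let $\theta_0$ be its $(1,0)$-part. Let $\omega_0$ be a metric equal to $\ii\sum dz_j\wedge d\bar z_j$ near $Z$, and put $F_0=\ii\omega_0$.

Then $\Phi(F_0)=\omega_0^2$, so $(\theta_0,F_0,\omega_0)$ is admissible on $U=X\setminus Z$. Near $Z$ we have $d\theta_0=-\p\bp|z|^2=F_0$. Thus $d\theta_0-F_0$ has compact support in $U$ and no $(0,2)$-part. Using a partition of unity and real coordinate functions extended by cut-offs, we write it as a finite sum $\sum_ldf_l\wedge a_l$, where the $f_l$ are real and the $a_l$ are $(1,0)$-forms with compact support in $U$. Now apply Lemma~\ref{le:step} once for each term. The final triple has $F=d\theta$, and it agrees with the initial one near $Z$.
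\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $\theta$ and $\omega$ from Proposition~\ref{pr:theta}, and put $\eta=\ii\theta\wedge\bar\theta$ and $m=n-k-1\ge1$. Since $\eta^2=0$,
\[
P_k(\omega+\lambda\eta)=P_k(\omega)+\lambda A_1+\lambda^2A_2,
\]
where
\begin{align*}
A_1&=kD(\eta\wedge\omega^{k-1})\wedge\omega^m+mD\omega^k\wedge\eta\wedge\omega^{m-1},\\
A_2&=km\,D(\eta\wedge\omega^{k-1})\wedge\eta\wedge\omega^{m-1}.
\end{align*}
We have $\eta\wedge\p\eta=\eta\wedge\bp\eta=0$. So \eqref{eq:Deta} gives
\[
A_2=-km\,\Phi(d\theta)\wedge\eta\wedge\omega^{n-3},
\]
which is negative on $X\setminus Z$ and zero on $Z$. At a point of $Z$ the form $\eta$ vanishes to second order, and hence
\[
A_1=kD\eta\wedge\omega^{n-2}=-k\,\Phi(d\theta)\wedge\omega^{n-2}=-k\omega^n.
\]
Thus there are $c>0$ and a neighborhood $W$ of $Z$ such that $A_1\le-c\,\omega^n$ on $W$ and $A_2\le-c\,\omega^n$ outside $W$. As $A_2\le0$ everywhere, the metric $\omega+\lambda\eta$ satisfies \eqref{eq:neg} for large $\lambda$.

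By (F1), $-1\in\Xi_k(X)$. Proposition~\ref{pr:pos} and (F2) give the other two signs, and (F1) then gives a $k$-th Gauduchon metric.
\end{proof}

\begin{rema}
On the torus $\mathbb C^4/2\pi(\mathbb Z+\ii\mathbb Z)^4$ the construction can be made explicit. Let $\omega_0$ be the flat metric and $x_j=\operatorname{Re}z_j$, and put
\[
\theta=dz_4+e^{\ii x_1}dz_1+e^{\ii x_2}dz_3,\qquad\varphi=e^{\ii x_2}dz_3-e^{\ii x_1}dz_2.
\]
On $\ker\theta\cap\ker\varphi$, the form $d\theta$ is a nonzero multiple of $dz_1\wedge d\bar z_1+dz_2\wedge d\bar z_2$. So $\omega_0+R\ii\varphi\wedge\bar\varphi+\lambda\ii\theta\wedge\bar\theta$ satisfies \eqref{eq:neg} when $\lambda\gg R\gg1$.
\end{rema}

\section{The $\gamma_1$ function on hermitian three--manifolds}\label{se:three}

From now on $n=3$. The pairing $\int_XDh\wedge h'$ on $(1,1)$-forms is symmetric. For real $h$, Stokes' theorem gives
\[
Q(h):=\int_XDh\wedge h=-I(\p h).
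\]
For a metric $\omega$ and a real function $u$, integration by parts gives
\begin{equation}\label{eq:Q}
Q(u\omega)=\int_Xu^2P_1(\omega)-\int_X\ii\p u\wedge\bp u\wedge\omega^2.
\end{equation}
Combining \eqref{eq:Q} with (F1), we obtain for all real $u\not\equiv0$ that
\begin{equation}\label{eq:sign}
\gamma_1(\omega)<0\ \Rightarrow\ Q(u\omega)<0,\qquad\gamma_1(\omega)=0\ \Rightarrow\ Q(u\omega)\le0.
\end{equation}
We shall see that there may be no room for a negative subspace as large as $\{u\omega\}$. On K\"ahler manifolds, Hodge index theorems for forms such as $Q$ are familiar from Arakelov theory (cf.\ \cite{Ku}). Here a Fredholm index takes the place of the K\"ahler identities.

\begin{proof}[Proof of Theorem~\ref{th:three}]
(i) Suppose that $P_1(\omega)=0$ and $D\omega\not\equiv0$. Choose a real $(1,1)$-form $h$ with $\int_XD\omega\wedge h<0$. For a real function $u$,
\[
\frac d{dt}\Big|_{t=0}P_1\bigl(\omega+t(h+u\omega)\bigr)=Dh\wedge\omega+D\omega\wedge h+D(u\omega)\wedge\omega.
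\]
The operator $u\mapsto D(u\omega)\wedge\omega/\omega^3$ is elliptic and self-adjoint, and it has no term of order zero. So its image consists of all functions of mean zero. We can therefore choose $u$ so that the derivative above is a negative constant times $\omega^3$. Then $P_1<0$ for small $t>0$, and $-1\in\Xi_1(X)$. The list of possible sets follows from Proposition~\ref{pr:pos} and (F2).

(ii) Let $\gamma_1(\omega)<0$. For a complex function $u=u_1+\ii u_2\not\equiv0$, \eqref{eq:sign} gives
\begin{equation}\label{eq:Ipos}
I(\p(u\omega))=-Q(u_1\omega)-Q(u_2\omega)>0.
\end{equation}
Let $V$ be a space of closed $(2,1)$-forms, of dimension $\nu(X)$, which injects into $H^{2,1}_{BC}$ and on which $I\ge0$. For $(a,c,\beta)\in A^{1,0}\oplus\mathbb C\oplus V$, put
\[
u=\tfrac12\p^*a+c,\qquad\alpha=\p(u\omega)+\beta-Da,\qquad\mathcal T(a,c,\beta)=\alpha\wedge\omega\in A^{3,2}.
\]

We first compute the index of $\mathcal T$. The operator $a\mapsto\mathcal T(a,0,0)$ has order two. Take a unitary coframe, and let $a=\sum a_je^j$. The principal symbol at the covector $e^1+\bar e^1$ sends $a$ to
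\[
\tfrac12a_1e^1\wedge\omega^2+\ii e^1\wedge\bar e^1\wedge a\wedge\omega=\tfrac12a\wedge\omega^2.
\]
If we identify $\Lambda^{1,0}$ with $\Lambda^{3,2}$ by $a\mapsto\frac12a\wedge\omega^2$, this is the scalar symbol of a Laplacian. So the operator is elliptic of index zero. It follows that $\mathcal T$ has index $1+\nu(X)$, and
\begin{equation}\label{eq:ker}
\dim\ker\mathcal T\ge1+\nu(X).
\end{equation}

Now let $(a,c,\beta)\in\ker\mathcal T$. Then $\alpha\wedge\omega=0$. By \eqref{eq:HR} we have $I(\alpha)\le0$, with equality only if $\alpha=0$. On the other hand, $\p$-exact forms are $I$-orthogonal to closed forms, so
\[
I(\alpha)=I(\p(u\omega))+I(\beta).
\]
Both terms are nonnegative. Hence $\alpha=0$, and $u=0$ by \eqref{eq:Ipos}. Since $\p^*a$ has mean zero, we get $c=0$ and $\p^*a=0$. Next, $\beta=Da$ forces $\beta=0$ and $Da=0$, by the choice of $V$. Thus $\ker\mathcal T$ is contained in $\{a\in A^{1,0}:Da=0,\ \p^*a=0\}$. This space injects into $H_A^{1,0}$, and \eqref{eq:ker} completes the proof.
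\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:fujiki}]
Compact manifolds bimeromorphic to K\"ahler manifolds satisfy the $\p\bp$-lemma \cite{DGMS}. For them $h^{1,0}_A=b_1/2$, which is a bimeromorphic invariant, and $H^{2,1}_{BC}$ is the Hodge summand $H^{2,1}\subset H^3(X,\mathbb C)$.

We check that $\nu$ is also a bimeromorphic invariant in this class. By weak factorization \cite{AKMW}, a bimeromorphic map of compact complex manifolds is a composition of blow-ups and blow-downs with smooth centers. Blowing up a point does not change $H^3$. Let $\pi:\tilde X\to X$ be the blow-up of a curve $C$, with exceptional divisor $j:E\to\tilde X$ and projection $p:E\to C$. The blow-up formula \cite[Chapter 4, \S6]{GH} gives an $I$-orthogonal splitting
\[
H^{2,1}(\tilde X)=\pi^*H^{2,1}(X)\oplus j_*p^*H^{1,0}(C).
\]
The normal bundle of $E$ has degree $-1$ on the fibers of $p$, so $I(j_*p^*a)=-\ii\int_Ca\wedge\bar a$. The second summand is therefore negative definite, and $\nu(\tilde X)=\nu(X)$.

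On a K\"ahler threefold $(Y,\omega_Y)$, we have $I(a\wedge\omega_Y)>0$ for every nonzero holomorphic $1$-form $a$. So $\nu\ge h_A^{1,0}$ on $Y$, and hence on $X$. By Theorem~\ref{th:three}, $-1\notin\Xi_1(X)$, and $0\in\Xi_1(X)$ if and only if $X$ has a pluriclosed metric. Finally, Chiose \cite{Ch} proved that a compact manifold which is bimeromorphic to a K\"ahler manifold and has a pluriclosed metric is K\"ahler.
\end{proof}

As another application, let $X\cong\#_m(S^3\times S^3)$, $m\ge2$, be a sufficiently small smoothing in a conifold transition of a projective Calabi--Yau threefold. It satisfies the $\p\bp$-lemma by a theorem of C.~Li \cite{Li}, so $h^{1,0}_A=b_1/2=0$. It has no pluriclosed metric by Fu, J.~Li and Yau \cite{FLY}. Theorem~\ref{th:three} gives $\Xi_1(X)=\{1\}$.

\section{Fibered threefolds and Calabi's manifolds}

\begin{proof}[Proof of Theorem~\ref{th:fib}]
Let $\omega$ be a metric on $X$. We first find a function $u>0$ and a $(1,0)$-form $a$ such that $h=u\omega+\bp a+\p\bar a$ satisfies
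\begin{equation}\label{eq:fibre}
d(h|_{X_t})=0,\qquad\int_{X_t}h^2=1\qquad\text{for all $t\in\Sigma$}.
\end{equation}
On each fiber, let $u$ be Gauduchon's positive solution of $\p\bp(u\omega)=0$ with mean $1$. Let $a$ be the solution of $\p\bp a=-\p(u\omega)$ of least $L^2$-norm, which exists by the $\p\bp$-lemma on $X_t$. Here $u$ spans the kernel of an elliptic operator, and $a$ is given by the Green operator of the Bott--Chern Laplacian on $(2,1)$-forms. The two kernels have constant dimensions $1$ and $b_1(X_t)/2$, so $u$ and $a$ depend smoothly on $t$ \cite{KS}. Extend $a$ to a $(1,0)$-form on $X$. Then $h|_{X_t}$ is closed and cohomologous to $u\omega-\p a-\bp\bar a$, so
\[
\int_{X_t}h^2=\int_{X_t}u^2\omega^2+2\int_{X_t}\p a\wedge\overline{\p a}>0.
\]
Multiplying $u$ and $a$ by a positive function on $\Sigma$, we obtain \eqref{eq:fibre}.

Let $t$ also denote a local holomorphic coordinate on $\Sigma$. By \eqref{eq:fibre} we can write $\p h=dt\wedge\alpha+d\bar t\wedge\beta$, with $\alpha$ of type $(1,1)$ and $\beta$ of type $(2,0)$. Since $D(h-u\omega)=0$,
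\[
Q(u\omega)=Q(h)=\int_\Sigma q\,\ii dt\wedge d\bar t,\qquad q=\int_{X_t}(\beta\wedge\bar\beta-\alpha\wedge\bar\alpha).
\]
By Cartan's formula, $(\alpha+\bar\beta)|_{X_t}$ is closed and represents the derivative $m=\frac\p{\p t}[h|_{X_t}]$. This class pairs to zero with antiholomorphic $2$-forms. Hence $m=m^{1,1}+[\bar\sigma]$ for a holomorphic $2$-form $\sigma$ on $X_t$. Write $\|\beta\|^2=\int_{X_t}\beta\wedge\bar\beta$. From $\|\sigma\|^2=\int_{X_t}\sigma\wedge\bar\beta$ we get $\|\sigma\|\le\|\beta\|$. Therefore
\[
q=2\|\beta\|^2-m\cdot\bar m\ \ge\ \|\sigma\|^2-m^{1,1}\cdot\overline{m^{1,1}}.
\]
Differentiating \eqref{eq:fibre} shows that $m^{1,1}$ is orthogonal to $[h|_{X_t}]$, a real $(1,1)$-class of positive square. By the Hodge index theorem, $q\ge0$, with equality only if $m=0$.

Thus $Q(u\omega)\ge0$, and $\gamma_1(\omega)\ge0$ by \eqref{eq:sign}. If $\gamma_1(\omega)=0$, then $q\equiv0$, and the real class $[h|_{X_t}]$ is locally constant.
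\end{proof}

\begin{coro}\label{co:ex}
The Iwasawa manifold and Calabi's threefolds have $\Xi_1=\{1\}$. In particular, they admit no first Gauduchon metric.
\end{coro}

\begin{proof}
The Iwasawa manifold submerges onto an elliptic curve, with complex tori as fibers. So $-1\notin\Xi_1$. It carries a holomorphic $1$-form $\theta$ with $d\theta\ne0$, and for any metric $\omega$,
\begin{equation}\label{eq:noskt}
\int_XD\omega\wedge\ii\theta\wedge\bar\theta=\int_X\omega\wedge d\theta\wedge d\bar\theta>0.
\end{equation}
Hence no metric is pluriclosed, and Theorem~\ref{th:three}(i) applies.

Calabi's threefold \cite{Ca} is $\Sigma\times T^4$ as a smooth manifold, and the projection to $\Sigma$ is holomorphic (see \cite[Section 7]{FWW}). The fiber over $t$ is the flat torus $T^4$, with the constant complex structure whose K\"ahler form is $\sum_{j=1}^3N_j(t)\sigma_j$. Here $\sigma_1,\sigma_2,\sigma_3$ is a basis of the constant self-dual $2$-forms, and $N:\Sigma\to S^2$ is the nonconstant Gauss map of a minimal surface. If a real $(1,1)$-class on this fiber has positive square, its self-dual part is a nonzero multiple of $\sum N_j(t)\sigma_j$. Such a class cannot be independent of $t$. So Theorem~\ref{th:fib} excludes both $-1$ and $0$.
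\end{proof}

\begin{rema}
In \cite[Section 7]{FWW} the natural balanced metric on Calabi's threefold is stated to have $\gamma_1<0$, and a first Gauduchon metric is deduced from this. That computation applies $\p\bp$ to the coefficients $N_j$ alone, although the type decomposition of the $\sigma_j$ varies with $t$. By \eqref{eq:Pk}, \eqref{eq:HR} and (F3), a balanced non-K\"ahler metric has $\gamma_1>0$, as was proved in \cite[Lemma 3.7]{IP}. For the absence of pluriclosed metrics on these manifolds, see Fei \cite{Fei}.
\end{rema}

\section{The $\gamma_1$ function on quotients of $SL_2(\mathbb C)$}

Let $M$ be a closed oriented hyperbolic $3$-manifold. Lift $\pi_1(M)$ to a lattice $\Gamma\subset SL_2(\mathbb C)$, and put $X=\Gamma\backslash SL_2(\mathbb C)$ and $b=b_1(M)=b_1(X)$.

\begin{prop}
We have $\Xi_1(X)=\{1\}$. If $b=0$, then $h_A^{1,0}(X)=3$ and $\nu(X)=0$. So the converse of Theorem~\ref{th:three}\textup{(ii)} is false.
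\end{prop}

\begin{proof}
The holomorphic cotangent bundle is trivial, and $d$ maps the holomorphic $1$-forms isomorphically onto the holomorphic $2$-forms. It is known that $h^{0,1}(X)=b$ \cite{Ak}. The map $H^1(X,\mathbb C)\to H^{0,1}$ is injective, since no nonzero holomorphic $1$-form is closed. So it is bijective. The map $a\mapsto\p a$ sends $H_A^{1,0}$ onto the holomorphic $2$-forms, and its kernel is conjugate to $H^{0,1}$. Hence $h_A^{1,0}=3+b$.

Let $\theta$ be a holomorphic $1$-form and $\alpha$ a closed $1$-form. Then
\[
\p(\theta\wedge\alpha^{0,1})=d\theta\wedge\alpha^{0,1}-\bp(\theta\wedge\alpha^{1,0})
\]
is closed and $\p$-exact, so $I$ vanishes on the span of such forms. Their Dolbeault classes span $H^0(\Omega^2)\otimes H^{0,1}$. Thus $\nu(X)\ge3b$, and Theorem~\ref{th:three} gives $-1\notin\Xi_1(X)$ when $b\ge2$. By Agol's theorem \cite{Ag}, every $M$ has a finite cover with $b_1\ge2$. The inequality $P_1(\omega)<0$ lifts to covers, so $-1\notin\Xi_1(X)$ for every $b$. By \eqref{eq:noskt}, $X$ has no pluriclosed metric. Therefore $\Xi_1(X)=\{1\}$.

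If $b=0$, then $h^{2,1}=3h^{0,1}=0$, and $h^{0,2}=0$ by Serre duality. A closed $(2,1)$-form is then $\bp\sigma$ for some $\sigma\in A^{2,0}$. The $3$-form $\p\sigma$ is holomorphic, and $\int_X\p\sigma\wedge\overline{\p\sigma}=0$ by Stokes' theorem. So $\p\sigma=0$, and $\sigma$ is $\p$-exact because $h^{0,2}=0$. This shows that $H^{2,1}_{BC}=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKMW} D. Abramovich, K. Karu, K. Matsuki and J. W{\l}odarczyk, \emph{Torification and factorization of birational maps}, J. Amer. Math. Soc. \textbf{15} (2002), 531--572.

\bibitem{Ag} I. Agol, \emph{The virtual Haken conjecture}, Doc. Math. \textbf{18} (2013), 1045--1087.

\bibitem{Ak} D. Akhiezer, \emph{Group actions on the Dolbeault cohomology of homogeneous manifolds}, Math. Z. \textbf{226} (1997), 607--621.

\bibitem{Ca} E. Calabi, \emph{Construction and properties of some 6-dimensional almost complex manifolds}, Trans. Amer. Math. Soc. \textbf{87} (1958), 407--438.

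\bibitem{CZ} Y. Chen and X. Zhang, \emph{Generalized Gauduchon metrics on compact complex spaces}, arXiv:2610.13005.

\bibitem{Ch} I. Chiose, \emph{Obstructions to the existence of K\"ahler structures on compact complex manifolds}, Proc. Amer. Math. Soc. \textbf{142} (2014), 3561--3568.

\bibitem{DGMS} P. Deligne, P. Griffiths, J. Morgan and D. Sullivan, \emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math. \textbf{29} (1975), 245--274.

\bibitem{Fei} T. Fei, \emph{A construction of non-K\"ahler Calabi--Yau manifolds and new solutions to the Strominger system}, Adv. Math. \textbf{302} (2016), 529--550.

\bibitem{FU} A. Fino and L. Ugarte, \emph{On generalized Gauduchon metrics}, Proc. Edinb. Math. Soc. \textbf{56} (2013), 733--753.

\bibitem{FLY} J. Fu, J. Li and S.-T. Yau, \emph{Balanced metrics on non-K\"ahler Calabi--Yau threefolds}, J. Differential Geom. \textbf{90} (2012), 81--129.

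\bibitem{FWW} J. Fu, Z. Wang and D. Wu, \emph{Semilinear equations, the $\gamma_k$ function, and generalized Gauduchon metrics}, J. Eur. Math. Soc. \textbf{15} (2013), 659--680. Cited as in arXiv:1010.2013.

\bibitem{Gau} P. Gauduchon, \emph{Le th\'eor\`eme de l'excentricit\'e nulle}, C. R. Acad. Sci. Paris \textbf{285} (1977), 387--390.

\bibitem{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GH} P. Griffiths and J. Harris, \emph{Principles of Algebraic Geometry}, Wiley, 1978.

\bibitem{Gr} M. Gromov, \emph{Partial Differential Relations}, Springer, 1986.

\bibitem{Hi} H. Hironaka, \emph{An example of a non-K\"ahlerian complex-analytic deformation of K\"ahlerian complex structures}, Ann. of Math. \textbf{75} (1962), 190--208.

\bibitem{IP} S. Ivanov and G. Papadopoulos, \emph{Vanishing theorems on $(\ell|k)$-strong K\"ahler manifolds with torsion}, Adv. Math. \textbf{237} (2013), 147--164.

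\bibitem{JY} J. Jost and S.-T. Yau, \emph{A nonlinear elliptic system for maps from Hermitian to Riemannian manifolds and rigidity theorems in Hermitian geometry}, Acta Math. \textbf{170} (1993), 221--254.

\bibitem{KS} K. Kodaira and D. C. Spencer, \emph{On deformations of complex analytic structures, III}, Ann. of Math. \textbf{71} (1960), 43--76.

\bibitem{Ku} K. K\"unnemann, \emph{Some remarks on the arithmetic Hodge index conjecture}, Compositio Math. \textbf{99} (1995), 109--128.

\bibitem{LUV} A. Latorre, L. Ugarte and R. Villacampa, \emph{On generalized Gauduchon nilmanifolds}, Differential Geom. Appl. \textbf{54} (2017), 150--164.

\bibitem{Li} C. Li, \emph{Polarized Hodge structures for Clemens manifolds}, arXiv:2202.10353.

\bibitem{Mic} M. L. Michelsohn, \emph{On the existence of special metrics in complex geometry}, Acta Math. \textbf{149} (1982), 261--295.

\bibitem{Th} M. Theilli\`ere, \emph{Convex integration theory without integration}, Math. Z. \textbf{300} (2022), 2737--2770.

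\end{thebibliography}
\end{document}
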